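\documentclass[12pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of Exponentially Accurate Semiclassical Propagation,
with Localization, Ehrenfest Times and Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hagedorn and Joye showed that, for analytic potentials, the expansion of a
propagated coherent state in powers of $\hbar^{1/2}$ is accurate to
$O(e^{-\gamma/\hbar})$ when it is cut off after about $g/\hbar$ terms. We give
a short proof, for the same approximation and under the same hypotheses. One
induction bounds the terms of the expansion, and one binomial series controls
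their Gaussian tails. The resulting explicit estimate also yields their five
companion theorems on localization, Ehrenfest times, scattering, and more
general initial states.
\end{abstract}

\section{Introduction}

We study the Schr\"odinger equation
\begin{equation}\label{pde}
i\hbar\,\partial_t\Psi=H\Psi,\qquad H=-\frac{\hbar^2}{2}\Delta+V(x),
\qquad x\in\R^d,
\end{equation}
for small $\hbar$, with a coherent state as initial condition. Our aim is an
elementary proof that, when $V$ is analytic, the solution can be computed from
classical quantities with an exponentially small error.

The leading order approximation is due to Hepp \cite{Hepp} and Hagedorn
\cite{H80}. Corrections of every order in $\hbar^{1/2}$ were obtained in
\cite{H85}, and Combescure and Robert \cite{CR97} followed them over times of
order $\ln(1/\hbar)$. Taboada \cite{Tab} reviews the long time problem and
extends the time range for normally hyperbolic dynamics.

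Hagedorn and Joye gave two proofs of exponential accuracy. In \cite{HJ1} they
truncate the equation in a moving basis, and estimate the error through a Dyson
expansion, a combinatorial count of its terms, and bounds on Hermite functions.
In \cite{HJ2} they truncate the power series in $\hbar^{1/2}$ instead. There
each coefficient is split according to the number of time integrations, and the
pieces are bounded by an induction with binomial identities. The error is then
estimated separately near the orbit and far from it, the latter by means of
spherical harmonics and Laguerre polynomials. Robert \cite{Rob} obtains analytic
and Gevrey estimates for more general Hamiltonians with the help of the
Fourier--Bargmann transform; see also \cite{CR12}.

We reprove the main theorem of \cite{HJ2}, which is Theorem \ref{thm1} below.
The proof occupies Sections \ref{expansion}--\ref{trunc} and has three
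advantages:
\begin{enumerate}
\item It needs no combinatorics, no estimates of special functions, no phase
space transform, and no division of space into regions.
\item The bound for $l$ terms is explicit. It is
$2(10^3\Lambda\sqrt{l\hbar})^l$, where the single constant $\Lambda$ carries
all the information about the potential and the orbit.
\item The bound is uniform over initial states with at most $l$ quanta of
excitation. Because of this and the previous point, the other five theorems of
\cite{HJ2} follow without reworking the estimates.
\end{enumerate}

The simplification comes from accepting a loss. The first $l$ terms of the
expansion involve at most $n=4l$ quanta. On such states $x-a(t)$ acts like a
number of size $\sqrt{n\hbar}$. If we allow the terms to grow in time like
$e^{Cnt}$, the recursion that defines them is dominated by a geometric series.
The same estimate, at the cost of a factor $2^{(n+1)/2}$, bounds the residual on
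all of $\R^d$ at once. Both losses are only exponential in $l$, so they merely
change the constant in front of $\sqrt{l\hbar}$.

Several ingredients are borrowed. The expansion, the formula for its residual,
the ladder operator bound, the use of Cauchy estimates and the strategy of
optimal truncation all appear in \cite{HJ2}. Bounding every ladder factor by its
value at the top level occurs in \cite[Lemma 2.3]{HJ1}. Exponential weights in
time are a standard device for Volterra equations \cite{Bie}, and summing
moments into an exponential is the method of analytic vectors \cite{Nel}. Our
contribution is the way these are combined in Lemmas \ref{moments}, \ref{coeff}
and \ref{residual}. No estimate from \cite{HJ1,HJ2,Rob} is assumed.

\section{Wave Packets and Classical Dynamics}\label{packets}

We use multi-index notation, and $\|\cdot\|$ denotes the $L^2$ norm, the $\ell^2$
norm, or the operator norm of a matrix. Let $a,\eta\in\R^d$, and let $A,B$ be
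complex $d\times d$ matrices with
\begin{equation}\label{cond}
A^tB-B^tA=0,\qquad A^*B+B^*A=2I.
\end{equation}
Such matrices are invertible. The raising operators are
\[
\cA_p^*=\frac1{\sqrt{2\hbar}}\sum_{k=1}^d
\Big[\overline{B_{kp}}\,(x_k-a_k)
-i\,\overline{A_{kp}}\,(-i\hbar\partial_{x_k}-\eta_k)\Big],\qquad 1\le p\le d,
\]
and their formal adjoints $\cA_p$ are the lowering operators. The wave packets
$\phi_j(A,B,\hbar,a,\eta)$ are given by $\phi_j=(j!)^{-1/2}(\cA^*)^j\phi_0$ and
\[
\phi_0(x)=(\pi\hbar)^{-d/4}(\det A)^{-1/2}
\exp\Big\{-\frac{(x-a)\cdot BA^{-1}(x-a)}{2\hbar}
+\frac{i\,\eta\cdot(x-a)}{\hbar}\Big\}.
\]
Each is a polynomial times a Gaussian. The parameters evolve by
\begin{equation}\label{newton}
\begin{gathered}
\dot a=\eta,\qquad \dot\eta=-\nabla V(a),\qquad
\dot S=\tfrac12|\eta|^2-V(a),\\
\dot A=iB,\qquad \dot B=iV^{(2)}(a)A,
\end{gathered}
\end{equation}
where $V^{(2)}$ is the Hessian. We write $\phi_j(t)$ for the wave packets along
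a solution, with $(\det A)^{-1/2}$ continued in $t$. The Taylor terms and
remainders of $V$ at $a(t)$ are
\[
V_q(x,t)=\sum_{|m|=q}\frac{D^mV(a(t))}{m!}\,(x-a(t))^m,
\qquad W_q=V-\sum_{p<q}V_p .
\]

\noindent{\bf Properties}\quad We use three algebraic facts from \cite{H98}.
\begin{enumerate}
\item The $\phi_j$ form an orthonormal basis of $L^2(\R^d)$, with
$\cA_p^*\phi_j=\sqrt{j_p+1}\,\phi_{j+e_p}$ and
$\cA_p\phi_j=\sqrt{j_p}\,\phi_{j-e_p}$.
\item $x_k-a_k=\sqrt{\hbar/2}\,\sum_p
\big(A_{kp}\,\cA_p^*+\overline{A_{kp}}\,\cA_p\big)$.
\item The flow (\ref{newton}) preserves (\ref{cond}), and
$e^{iS(t)/\hbar}\phi_j(t)$ solves $i\hbar\,\partial_tu=H_2(t)u$, where
$H_2(t)=-\frac{\hbar^2}2\Delta+V_0+V_1+V_2$.
\end{enumerate}

Our potentials are smooth, real and bounded below. Hence $H$ is essentially
self-adjoint on $C_0^\infty$ \cite[Theorem X.28]{RS2}. Its domain therefore
consists of all $f\in L^2$ for which the distribution $Hf$ lies in $L^2$.

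\section{The Main Results}

Fix a solution of (\ref{newton}) that satisfies (\ref{cond}). Except in the
scattering problem, we take $S(0)=0$ and consider the exact solution
\begin{equation}\label{init}
\Psi(t)=e^{-itH/\hbar}\sum_{|j|\le J}c_{0,j}\,\phi_j(0),\qquad
\sum_{|j|\le J}|c_{0,j}|^2=1 .
\end{equation}
The approximation with $l\ge1$ terms is that of \cite{HJ2}. It has the form
\begin{equation}\label{approx}
\psi_l(t)=e^{iS(t)/\hbar}\!\!\sum_{|j|\le J+3l-3}\!\!c_j(t,\hbar)\,\phi_j(t),
\qquad c_j(t,\hbar)=\sum_{k<l}\hbar^{k/2}c_{k,j}(t).
\end{equation}
The $c_{k,j}(t)$ do not depend on $\hbar$. They are given by the explicit
recursion (\ref{rec}), and $\psi_l(0)=\Psi(0)$. The six theorems below are
Theorems 3.1--3.6 of \cite{HJ2}, with some of the constants made explicit.

\begin{theorem}\label{thm1}
Let $V$ be real and bounded below on $\R^d$. Suppose it extends analytically to
a neighborhood of
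$\Sigma_\delta=\{z\in\C^d:|\mathrm{Im}\,z_k|\le\delta\text{ for all }k\}$, with
$|V(z)|\le Me^{\tau|z|^2}$ on $\Sigma_\delta$, where $\delta,M,\tau>0$. Fix
$T>0$. There is $G>0$ such that for every $g\in(0,G)$ there is $C$ for which
$l=\lfloor g/\hbar\rfloor$ gives
\[
\sup_{0\le t\le T}\|\Psi(t)-\psi_l(t)\|\le C\,e^{-\gamma_g/\hbar},
\qquad \gamma_g=\frac g2\,\ln\frac Gg>0,
\]
for all $0<\hbar\le g$.
\end{theorem}

In the remaining theorems $\hbar$ is understood to be sufficiently small. The
first of them confines the approximation to a neighborhood of the orbit.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, let $b>0$. For each sufficiently small $g$
there is $\Gamma_g>0$ such that
$\|\psi_l(t)\|_{L^2(|x-a(t)|>b)}\le e^{-\Gamma_g/\hbar}$ for $0\le t\le T$.
\end{theorem}

The next two concern times of order $\ln(1/\hbar)$. Let
$v=\sup_t|\eta(t)|$, which is finite by conservation of energy.

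\begin{theorem}\label{thm3}
Let $V$ be as in Theorem \ref{thm1}, but with $|V(z)|\le Me^{\tau|z|}$ on
$\Sigma_\delta$. Suppose $\|A(t)\|\le Ne^{\lambda t}$ for $t\ge0$, with
$\lambda>0$. Let $T'>0$ and $0<\sigma<1-(6\lambda+2\tau v)T'$, and take
$l=\lfloor\hbar^{-\sigma}\rfloor$. Then, for some $C',\gamma'>0$,
\[
\|\Psi(t)-\psi_l(t)\|\le C'e^{-\gamma'/\hbar^{\sigma}}
\qquad\text{for }0\le t\le T'\ln(1/\hbar).
\]
In particular, every $T'<1/(6\lambda)$ is allowed if $\tau$ may be chosen as
small as we please.
\end{theorem}

\begin{theorem}\label{thm4}
In the setting of Theorem \ref{thm3}, for every $b>0$ we have
$\|\psi_l(t)\|_{L^2(|x-a(t)|>b)}\le e^{-1/\hbar^{\sigma}}$ on the same time
interval.
\end{theorem}

For scattering, put $\jb x=(1+|x|^2)^{1/2}$ and assume that $V$ is real and
satisfies, for some $\beta>1$, $v_0,v_1>0$ and all multi-indices $m$,
\begin{equation}\tag{D}\label{D}
|D^mV(x)|\le v_0\,v_1^{|m|}\,m!\,\jb x^{-\beta-|m|}.
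\end{equation}
We use the classical scattering theory of \cite[Theorem 1.2]{H80}. Let
$(a_-,\eta_-)$, with $\eta_-\ne0$, lie outside a certain closed null set
$\mathcal E$, let $A_-,B_-$ satisfy (\ref{cond}), and put $S_-=0$. Then there are
a solution of (\ref{newton}) on $\R$ and data $a_+$, $\eta_+\neq0$, $S_+$, $A_+$,
$B_+$, the last two satisfying (\ref{cond}), such that as $t\to\pm\infty$,
\begin{equation}\label{asym}
\begin{gathered}
a(t)-t\eta_\pm\to a_\pm,\qquad \eta(t)\to\eta_\pm,\qquad
S(t)-\tfrac t2|\eta_\pm|^2\to S_\pm,\\
A(t)-itB_\pm\to A_\pm,\qquad B(t)\to B_\pm .
\end{gathered}
\end{equation}
Let $H_0=-\frac{\hbar^2}2\Delta$. Since $V$ has short range, the strong limits
$\Omega^\mp=\lim_{t\to\pm\infty}e^{itH/\hbar}e^{-itH_0/\hbar}$ exist and are
isometries \cite[Section XI.4]{RS3}. The scattering matrix is
$\mathbf S(\hbar)=(\Omega^-)^*\Omega^+$.

\begin{theorem}\label{thm5}
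Let $d\ge3$, assume (\ref{D}), and take classical data as above. Start the
recursion (\ref{rec}) at $t_0=-\infty$ from normalized coefficients $c_{0,j}$,
$|j|\le J$. Then the limits $c_j(+\infty,\hbar)$ exist. For each sufficiently
small $g$ there are $C,\gamma>0$ such that, with $l=\lfloor g/\hbar\rfloor$, the
states
\begin{align*}
\Phi_-&=\sum_{|j|\le J}c_{0,j}\,\phi_j(A_-,B_-,\hbar,a_-,\eta_-),\\
\Phi_+&=e^{iS_+/\hbar}\sum_{|j|\le J+3l-3}c_j(+\infty,\hbar)\,
\phi_j(A_+,B_+,\hbar,a_+,\eta_+)
\end{align*}
satisfy $\|\mathbf S(\hbar)\Phi_--\Phi_+\|\le Ce^{-\gamma/\hbar}$.
\end{theorem}

The last theorem admits infinite linear combinations. With $A=B=I$, these are
the translated and rescaled analytic vectors of the harmonic oscillator that are
considered in \cite{HJ2}.

\begin{theorem}\label{thm6}
Let $(c_{0,j})$ be a normalized sequence with $\sum_{|j|>J}|c_{0,j}|^2\le e^{-KJ}$
for some $K>0$ and all large $J$. Use the whole sequence in $\Psi$ and $\Phi_-$,
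and its truncation at $J=l$ in $\psi_l$ and $\Phi_+$. Then Theorems
\ref{thm1}--\ref{thm5} hold, with $\min\{\gamma_g,Kg/2\}$ in place of $\gamma_g$.
\end{theorem}

The proof of Theorem \ref{thm1} ends in Section \ref{trunc}. Sections
\ref{loc}--\ref{general} deduce the other theorems in the order stated.

\section{The Semiclassical Expansion}\label{expansion}

We work on a time interval $\mathcal I$ with left endpoint $t_0$. It is $[0,T]$
everywhere except in Section \ref{scatt}, where it is $\R$. Let $E_L$ be the span
of the $\phi_j(t)$ with $|j|\le L$.

Let $K_q(t)$ be the matrix of multiplication by $\hbar^{-q/2}V_q(\cdot,t)$ in the
basis $\phi_j(t)$. By Properties 1 and 2, it is independent of $\hbar$ and raises
$|j|$ by at most $q$. Given a constant vector $c_0=(c_{0,j})$ supported in
$|j|\le J$, define
\begin{equation}\label{rec}
c_k(t)=-i\int_{t_0}^t\sum_{p=1}^kK_{p+2}(s)\,c_{k-p}(s)\,ds,\qquad k\ge1,
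\end{equation}
and
\[
u_k(t)=\hbar^{k/2}e^{iS(t)/\hbar}\sum_jc_{k,j}(t)\,\phi_j(t),\qquad
\psi_l=\sum_{k<l}u_k .
\]
Since $p+2\le3p$, induction gives $u_k\in E_{J+3k}$. Thus $\psi_l$ has the form
(\ref{approx}). Taking norms in (\ref{rec}), we obtain
\begin{equation}\label{volterra}
\|u_k(t)\|\le\int_{t_0}^t\sum_{p=1}^k\hbar^{-1}\|V_{p+2}\,u_{k-p}(s)\|\,ds,
\qquad k\ge 1.
\end{equation}

By Property 3, $(i\hbar\partial_t-H_2)u_k=\sum_{p=1}^kV_{p+2}u_{k-p}$. Sum this
over $k<l$. On the right, $u_k$ is then multiplied by $V_3+\dots+V_{l+1-k}$.
Since $H=H_2+W_3$, the residual is
\begin{equation}\label{xi}
\xi_l:=(H-i\hbar\partial_t)\psi_l=\sum_{k<l}W_{l+2-k}\,u_k
=\sum_{p=1}^lW_{p+2}\,u_{l-p}.
\end{equation}

The map $t\mapsto\psi_l(t)$ is continuously differentiable in $L^2$. Suppose
$\|\xi_l(t)\|$ is locally bounded, as we verify in each application. Then
$H\psi_l\in L^2$, so $\psi_l(t)$ is in the domain of $H$, and
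$e^{itH/\hbar}\psi_l(t)$ has derivative $i\hbar^{-1}e^{itH/\hbar}\xi_l(t)$. Hence
\begin{equation}\label{duhamel}
\|e^{itH/\hbar}\psi_l(t)-e^{isH/\hbar}\psi_l(s)\|
\le\hbar^{-1}\int_{\mathcal I}\|\xi_l(t')\|\,dt'
\qquad\text{for }s,t\in\mathcal I .
\end{equation}
For $s=t_0=0$ the left side is $\|\psi_l(t)-\Psi(t)\|$.

\section{Estimates of the Terms of the Expansion}\label{terms}

We measure distance from the orbit by
\[
r=|x-a|/\alpha,\qquad \alpha=\sqrt2\,d\,\|A\| .
\]
The following lemma holds for all parameters that satisfy (\ref{cond}). It is the
only estimate on the wave packets that we need.

\begin{lemma}\label{moments}
If $f\in E_L$, $q\ge0$ and $L+q\le n$, then
\[
\|r^qf\|\le(n\hbar)^{q/2}\|f\|,\qquad
\|r^qe^{r^2/(4\hbar)}f\|\le2^{(n+1)/2}\,(n\hbar)^{q/2}\|f\| .
\]
\end{lemma}

\begin{proof}
By Property 1, $\cA_p$ and $\cA_p^*$ map $E_L$ to $E_{L+1}$ with norm at most
$\sqrt{L+1}$. Since $\sum_p|A_{kp}|\le\sqrt d\,\|A\|$, Property 2 shows that
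$(x_k-a_k)f\in E_{L+1}$ and
$\sum_k\|(x_k-a_k)f\|^2\le\alpha^2\hbar(L+1)\|f\|^2$. Now
$\|r^qf\|^2=\alpha^{-2}\sum_k\|r^{q-1}(x_k-a_k)f\|^2$, so induction on $q$ gives
\[
\|r^qf\|^2\le\hbar^q\,\frac{(L+q)!}{L!}\,\|f\|^2\qquad\text{for all $L,q\ge0$.}
\]
This implies the first bound. For the second, expand the exponential:
\[
\|r^qe^{r^2/(4\hbar)}f\|^2=\sum_{s\ge0}\frac{\|r^{q+s}f\|^2}{(2\hbar)^s\,s!}
\le\hbar^q\,\frac{(L+q)!}{L!}\,\|f\|^2\sum_{s\ge0}\binom{L+q+s}{s}2^{-s}.
\]
The last series equals $(1-\frac12)^{-(L+q+1)}\le2^{n+1}$.
\end{proof}

The potential enters only through the following condition. There are $\Lambda>0$
and a continuous function $w\ge0$ with $\int_{\mathcal I}w\le1$, such that for
all $q\ge3$, $x\in\R^d$ and $t\in\mathcal I$,
\begin{equation}\tag{T}\label{T}
|V_q|\le w(t)\,\Lambda^{q-2}r^q,\qquad
|W_q|\le w(t)\,\Lambda^{q-2}r^q\,e^{r^2/(4\hbar)} .
\end{equation}

\begin{lemma}\label{cauchy}
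Under the hypotheses of Theorem \ref{thm1}, condition (\ref{T}) holds on $[0,T]$
whenever $8\tau\hbar\max\alpha^2\le1$, with $w=1/T$ and
\[
\Lambda=\max\{\kappa,\ \mu T\kappa^3\},\qquad \kappa=\delta^{-1}\max\alpha,
\qquad \mu=Me^{2\tau(\delta+\max|a|)^2}.
\]
The maxima of $\alpha$ and $|a|$ are taken over $[0,T]$.
\end{lemma}

\begin{proof}
Let $\hat x$ be the unit vector in the direction of $x-a$. Taylor's theorem on
the segment $[a,x]$ gives a point $\zeta$ of that segment with
\begin{equation}\label{lagrange}
W_q=|x-a|^q\,\frac{(\hat x\cdot\nabla)^qV(\zeta)}{q!},
\end{equation}
and $V_q$ is the same expression with $\zeta=a$. The disc
$\{\zeta+z\hat x:z\in\C,\ |z|\le\delta\}$ lies in $\Sigma_\delta$, and on it
$|V|\le\mu e^{2\tau|\zeta-a|^2}$. Cauchy's inequality in the one variable $z$
yields
\[
|V_q|\le\mu(\kappa r)^q,\qquad |W_q|\le\mu(\kappa r)^qe^{2\tau\alpha^2r^2}.
\]
Finally, $\mu\kappa^q\le\Lambda^{q-2}/T$ for $q\ge3$.
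\end{proof}

From now on, assume $\|c_0\|\le1$ and $l\ge\max\{J,1\}$, and put
\[
n=4l,\qquad \eps=2\Lambda\sqrt{n\hbar},\qquad
\theta=10^3\Lambda\sqrt{l\hbar},\qquad \omega(t)=\int_{t_0}^tw(s)\,ds\le1 .
\]
If $p\ge1$ and $k+p\le l$, then $(J+3k)+(p+2)\le J+3l\le n$. So Lemma
\ref{moments} applies to $f=u_k$ with $q=p+2$, and (\ref{T}) gives
\begin{align}
\hbar^{-1}\|V_{p+2}\,u_k\|&\le n\,w\,(\eps/2)^p\,\|u_k\|,\label{Vbound}\\
\hbar^{-1}\|W_{p+2}\,u_k\|&\le 2^{(n+1)/2}\,n\,w\,(\eps/2)^p\,\|u_k\|.
\label{Wbound}
\end{align}

\begin{lemma}\label{coeff}
If the first inequality in (\ref{T}) holds, then
$\|u_k(t)\|\le\eps^k\,e^{n\omega(t)}$ for $0\le k<l$ and $t\in\mathcal I$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. If the bound holds for all indices below $k$, then
(\ref{volterra}) and (\ref{Vbound}) give
\[
\|u_k(t)\|\le\eps^k\sum_{p=1}^k2^{-p}\int_{t_0}^tn\,w(s)\,e^{n\omega(s)}\,ds
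\le\eps^k\,e^{n\omega(t)} .\qedhere
\]
\end{proof}

\section{Optimal Truncation}\label{trunc}

The residual (\ref{xi}) has the same shape as the right side of the recursion at
order $l$. We can therefore bound it by one more step of the induction.

\begin{lemma}\label{residual}
If (\ref{T}) holds, then $\|\xi_l(t)\|$ is locally bounded and
\[
\hbar^{-1}\int_{\mathcal I}\|\xi_l(t)\|\,dt\le2\,\theta^{\,l}.
\]
\end{lemma}

\begin{proof}
By (\ref{xi}), (\ref{Wbound}) and Lemma \ref{coeff},
\[
\hbar^{-1}\|\xi_l(t)\|\le2^{(n+1)/2}\,\eps^l\,n\,w(t)\,e^{n\omega(t)}
\sum_{p=1}^l2^{-p}.
\]
The integral of the right side is at most
$2^{(n+1)/2}e^n\eps^l=\sqrt2\,(16e^4\Lambda\sqrt{l\hbar})^l$, and $16e^4<10^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\Lambda$ from Lemma \ref{cauchy} and set $G=10^{-6}\Lambda^{-2}$. Let
$0<g<G$ and $l=\lfloor g/\hbar\rfloor$, so that $\theta\le(g/G)^{1/2}<1$. For
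$\hbar$ below some $\hbar_0>0$, condition (\ref{T}) holds and $l\ge\max\{J,1\}$.
Then (\ref{duhamel}) and Lemma \ref{residual} give
\[
\|\Psi(t)-\psi_l(t)\|\le2\,(g/G)^{l/2}\le2\,(G/g)^{1/2}\,e^{-\gamma_g/\hbar}.
\]
For $\hbar_0\le\hbar\le g$, the number of terms is bounded. So $\|\psi_l(t)\|$ is
bounded uniformly, and it suffices to enlarge $C$.
\end{proof}

\section{Localization of the Wave Packets}\label{loc}

Suppose the first inequality in (\ref{T}) holds and $\theta\le1$. Then
$\eps\le1/2$, so Lemma \ref{coeff} gives $\|\psi_l\|\le2e^n$. Since
$\psi_l\in E_n$, Lemma \ref{moments} with $q=0$ shows that
\begin{equation}\label{weight}
\|e^{r^2/(4\hbar)}\psi_l\|\le2^{(n+1)/2}\|\psi_l\|\le3e^{6l}.
\end{equation}
Consequently, for every $b>0$,
\begin{equation}\label{tail}
\|\psi_l(t)\|_{L^2(|x-a(t)|>b)}
\le3\exp\Big\{6l-\frac{b^2}{4\hbar\,\alpha(t)^2}\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
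Take $g<G$ so small that $6g<b^2/(4\max\alpha^2)$. By (\ref{tail}), any positive
$\Gamma_g<b^2/(4\max\alpha^2)-6g$ works for small $\hbar$.
\end{proof}

\section{Ehrenfest Times}\label{ehrenfest}

\begin{proof}[Proof of Theorems \ref{thm3} and \ref{thm4}]
Put $T=T'\ln(1/\hbar)$ and $\sigma_0=1-(6\lambda+2\tau v)T'$. Here $C$ and $c$
denote positive constants independent of $\hbar$. We have $|a(t)|\le|a(0)|+vt$,
and $s\le\frac18+2s^2$ for all real $s$. So the bound
$|V|\le\mu e^{2\tau|\zeta-a|^2}$ in the proof of Lemma \ref{cauchy} now holds with
$\mu=Ce^{\tau vT}$. Also $\kappa\le Ce^{\lambda T}$, and
$\hbar\max\alpha^2\le C\hbar^{\sigma_0}\to0$. That proof therefore gives
(\ref{T}) on $[0,T]$ for small $\hbar$, with
\[
\Lambda\le C(1+T)\,e^{(3\lambda+\tau v)T}=C(1+T)\,\hbar^{(\sigma_0-1)/2}.
\]
For $l=\lfloor\hbar^{-\sigma}\rfloor$ we obtain
$\theta\le C(1+T)\hbar^{(\sigma_0-\sigma)/2}\to0$. By (\ref{duhamel}) and Lemma
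\ref{residual}, the error is at most $2e^{-l}$ for small $\hbar$. This proves
Theorem \ref{thm3}. The right side of (\ref{tail}) is at most
$3\exp\{6\hbar^{-\sigma}-c\,\hbar^{-\sigma_0}\}$, which proves Theorem
\ref{thm4}.
\end{proof}

\section{Scattering}\label{scatt}

Now $\mathcal I=\R$. Since $V$ is not small near the origin, one term must be
removed from the residual and treated separately. As in \cite{HJ2}, we bound it
by H\"older's inequality, and this is where $d\ge3$ is needed.

\begin{proof}[Proof of Theorem \ref{thm5}]
Constants $C,c>0$ are independent of $t$, $\hbar$, $l$ and $J$. By (\ref{asym}),
$\jb{a(t)}\ge c\jb t$ and $\alpha(t)\le C\jb t$.

\smallskip\noindent{\it Step 1: the Taylor remainders.}
Let $\chi$ be the indicator function of $\{|x-a|>\jb a/2\}$, and put
$\widetilde W_q=W_q-\chi V$. Let $\nu=\max\{1,dv_1\}$ and
$\rho=2\nu|x-a|/\jb a$. There are at most $d^q$ multi-indices of length $q$, so
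(\ref{D}) implies
\[
|(\hat x\cdot\nabla)^qV(\zeta)|/q!\le v_0\,\nu^q\,\jb\zeta^{-\beta-q}.
\]
In particular, $|V_q|\le v_0\jb a^{-\beta}(\rho/2)^q$ for all $q\ge0$. Where
$\chi=0$, the point $\zeta$ in (\ref{lagrange}) has $\jb\zeta\ge\jb a/2$. Where
$\chi=1$, we have $\rho\ge1$ and $\widetilde W_q=-\sum_{k<q}V_k$. In both cases
\[
|\widetilde W_q|\le2^\beta v_0\,\jb a^{-\beta}\rho^q .
\]
Since $\rho\le Cr$, condition (\ref{T}) holds with $\widetilde W_q$ in place of
$W_q$, with $w$ proportional to $\jb t^{-\beta}$, and with some $\Lambda$
independent of $\hbar$.

The induction in Lemma \ref{coeff} now also shows that the integrals (\ref{rec})
converge absolutely on $\R$. Hence the limits $c_k(\pm\infty)$ exist, and
$c_k(-\infty)=0$ for $k\ge1$. By (\ref{xi}),
\[
\xi_l=\chi V\psi_l+\sum_{k<l}\widetilde W_{l+2-k}\,u_k .
\]
The proof of Lemma \ref{residual} applies unchanged to the last sum. Thus
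\begin{equation}\label{split}
\hbar^{-1}\int_\R\|\xi_l\|\,dt\le2\theta^{\,l}
+\hbar^{-1}\int_\R\|\chi V\psi_l\|\,dt .
\end{equation}
We take $l=\lfloor g/\hbar\rfloor$ with $g<10^{-6}\Lambda^{-2}$. Then
$\theta^{\,l}$ is exponentially small, and Section \ref{loc} applies.

\smallskip\noindent{\it Step 2: comparison with the free evolution.}
Let $\widetilde\psi(t)=e^{itH_0/\hbar}\psi_l(t)$. Property 3 with $V=0$ gives
\[
\widetilde\psi(t)=e^{i(S-t|\eta|^2/2)/\hbar}\sum_jc_j(t,\hbar)\,
\phi_j(A-itB,\,B,\,\hbar,\,a-t\eta,\,\eta).
\]
By (\ref{newton}) and (\ref{D}), both $\dot\eta$ and $\dot B$ are
$O(\jb t^{-\beta-1})$. So $t(\eta-\eta_\pm)\to0$ and $t(B-B_\pm)\to0$ as
$t\to\pm\infty$. Together with (\ref{asym}), this shows that $A-itB\to A_\pm$,
$a-t\eta\to a_\pm$ and $S-t|\eta|^2/2\to S_\pm$. With the square roots of the
determinants continued from $t=-\infty$, we conclude that
$\widetilde\psi(t)\to\Phi_\pm$ in $L^2$.

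In particular, $A-itB$ is bounded. Apply Lemma \ref{moments} to $\widetilde\psi$,
as in (\ref{weight}), and then the Cauchy--Schwarz inequality. This gives
$\|\widetilde\psi\|_{L^1}\le C\hbar^{d/4}e^{6l}$. The kernel of $e^{-itH_0/\hbar}$
has modulus $(2\pi\hbar|t|)^{-d/2}$, so
\begin{equation}\label{disp}
\|\psi_l(t)\|_{L^\infty}\le C\,\hbar^{-d/4}\,|t|^{-d/2}\,e^{6l}.
\end{equation}

\smallskip\noindent{\it Step 3: the remaining term.}
Since $\jb a/\alpha\ge c$, estimate (\ref{tail}) with $b=\jb a/2$ gives
$\|\chi\psi_l\|\le3e^{6l-c/\hbar}$. For $|t|\le1$ we use
$\|\chi V\psi_l\|\le v_0\|\chi\psi_l\|$. For $|t|\ge1$, choose $p$ with
$\max\{2,d/\beta\}<p<d$, so that $V\in L^p$. By H\"older's inequality and
(\ref{disp}),
\[
\|\chi V\psi_l\|\le\|V\|_{L^p}\,\|\psi_l\|_{L^\infty}^{2/p}\,
\|\chi\psi_l\|^{1-2/p}
\le C\,\hbar^{-d/(2p)}\,|t|^{-d/p}\,e^{(6g-(1-2/p)c)/\hbar}.
\]
This is integrable over $|t|\ge1$. For small $g$, the right side of (\ref{split})
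is therefore at most $Ce^{-\gamma/\hbar}$ with $\gamma>0$.

By Step 2, $e^{itH/\hbar}\psi_l(t)\to\Omega^\mp\Phi_\pm$ as $t\to\pm\infty$.
Letting $s\to-\infty$ and $t\to+\infty$ in (\ref{duhamel}), we obtain
$\|\Omega^-\Phi_+-\Omega^+\Phi_-\|\le Ce^{-\gamma/\hbar}$. Applying
$(\Omega^-)^*$ finishes the proof.
\end{proof}

\section{More General Initial States}\label{general}

\begin{proof}[Proof of Theorem \ref{thm6}]
The estimates in Sections \ref{terms}--\ref{scatt} use only $\|c_0\|\le1$ and
$J\le l$. So they hold, with the same constants, for the sequence truncated at
$J=l$. For large $l$ the discarded part has norm at most $e^{-Kl/2}$, and neither
$e^{-itH/\hbar}$ nor $\mathbf S(\hbar)$ increases norms. The localization bounds
are thus unchanged, and each error bound increases by at most $e^{-Kl/2}$. This
is $O(e^{-Kg/(2\hbar)})$ when $l=\lfloor g/\hbar\rfloor$, and
$O(e^{-K/(2\hbar^\sigma)})$ when $l=\lfloor\hbar^{-\sigma}\rfloor$.
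\end{proof}

\end{document}
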